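\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}
\newcommand{\pre}[2]{{}^{#1}#2}
\newcommand{\LL}{\mathcal L}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\res}{{\restriction}}
\newcommand{\An}{\boldsymbol\Sigma^1_1(\kappa)}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\Ll}{\mathrm L}
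\newcommand{\Erd}{(\omega)^{<\omega}_2}

\begin{document}

\title[Invariant universality in every infinite cardinality]{Analytic quasi-orders and bi-embeddability\\ in every infinite cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the invariant universality theorems of \cite{AM,CMMR} to every infinite cardinal $\kappa$, with no assumption on cardinal arithmetic: each analytic quasi-order on $\pre\kappa2$ is Borel bi-reducible with embeddability on the graphs satisfying some $\LL_{\kappa^+\omega}$-sentence. For $\kappa$-Souslin quasi-orders on the Cantor space, combinatorial trees suffice and choice is not needed. For arbitrary analytic quasi-orders, combinatorial trees suffice at $\beth_\omega$ but not at $\beth_{\omega_1}$, and the case of $\aleph_1$ is independent of $\ZFC$. In $\Ll$ we determine all the cardinals at which they suffice.
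\end{abstract}

\maketitle

\section{Introduction}

\subsection{What was known}
A map $f$ \emph{reduces} a quasi-order $R$ to a quasi-order $S$ if $x\mathrel Ry\Leftrightarrow f(x)\mathrel Sf(y)$. Write $\emb$ for embeddability, $\Mod^\kappa_\sigma$ for the set of models of the sentence $\sigma$ with domain $\kappa$, and $\emb^\kappa_\sigma$ for embeddability on this set. A \emph{combinatorial tree} is a connected acyclic graph, and $\emb^\kappa_\CT$ is embeddability between combinatorial trees on $\kappa$.

Louveau and Rosendal \cite{LR} proved that every analytic quasi-order on a Polish space is Borel reducible to $\emb^\omega_\CT$. Friedman and Motto Ros \cite{FM} proved that every such quasi-order is Borel bi-reducible with some $\emb^\omega_\sigma$. These two properties of embeddability are called \emph{completeness} and \emph{invariant universality}. They have been extended to uncountable structures in two ways.

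\begin{theorem}[Andretta--Motto Ros {\cite[Section 12]{AM}}]\label{th:AM}
In $\ZF$, every $\kappa$-Souslin quasi-order on $\pre\omega2$ is bi-reducible with $\emb^\kappa_\sigma$ for some $\LL_{\kappa^+\kappa}$-sentence $\sigma$ whose models are combinatorial trees.
\end{theorem}

In \cite[Section 14.1]{AM} both reductions are shown to be Borel, in a generalized sense, when $\kappa$ is regular. The class of models is shown to be Borel when $\kappa$ is regular and the trees are expanded by an order relation.

\begin{theorem}[Calderoni--Mildenberger--Motto Ros \cite{CMMR}]\label{th:CMMR}
In $\ZFC$, if $\kappa^{<\kappa}=\kappa>\omega$, then every analytic quasi-order on $\pre\kappa2$ is Borel bi-reducible with $\emb^\kappa_\sigma$ for some $\LL_{\kappa^+\kappa}$-sentence $\sigma$ whose models are graphs.
\end{theorem}

The weakly compact case had been obtained in \cite{MR}. In \cite{CMMR} the theorem is also proved for groups and for generalized trees, which are partial orders rather than graphs.

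\subsection{What was wanted}
Theorem~\ref{th:AM} allows any cardinal, but covers only Souslin relations on the reals. Theorem~\ref{th:CMMR} covers all analytic relations, but excludes every singular cardinal and every uncountable cardinal below the continuum, and its graphs may have cycles. The natural common generalization is the following.
\begin{quote}
$(\star)$ For every infinite $\kappa$, the relation $\emb^\kappa_\CT$ is invariantly universal for all analytic quasi-orders on $\pre\kappa2$.
\end{quote}
Whether rooted combinatorial trees of uncountable size can be complete in this sense, even consistently, is asked in \cite[Section 16.5]{AM}, together with the corresponding question for ultrametric spaces.

\subsection{What is proved}
We show that $(\star)$ is true with graphs in place of trees, and false as stated. Borel sets and maps are generated from the product topology by $\kappa$-ary operations, and $\An$ is the class of projections of Borel sets. When $\kappa^{<\kappa}=\kappa$ these are the usual notions; see Section~\ref{sec:prelim}.

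\begin{definition}\label{def:realize}
Let $\omega\le\lambda\le\kappa$. An $\LL_{\kappa^+\omega}$-sentence $\sigma$ \textbf{realizes} a quasi-order $R$ on $\pre\lambda2$ if there are Borel maps $f\colon\pre\lambda2\to\Mod^\kappa_\sigma$ and $h\colon\Mod^\kappa_\sigma\to\pre\lambda2$ such that
\[
x\mathrel Ry\Leftrightarrow f(x)\emb f(y)\qquad\text{and}\qquad h(X)=x\Leftrightarrow X\cong f(x).
\]
\end{definition}

Then $h$ reduces $\emb^\kappa_\sigma$ to $R$, and the two maps induce mutually inverse isomorphisms of the quotient orders.

\begin{theorem}[$\AC$]\label{th:A}
Let $\omega\le\lambda\le\kappa$ be any cardinals. For a quasi-order $R$ on $\pre\lambda2$ the following are equivalent:
\begin{enumerate}
\item $R$ is $\An$;
\item $R$ is Borel reducible to embeddability between graphs on $\kappa$;
\item $R$ is realized, with $f$ continuous, by an $\LL_{\kappa^+\omega}$-sentence whose models are connected graphs.
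\end{enumerate}
\end{theorem}

Thus the cardinal assumption of Theorem~\ref{th:CMMR} can be dropped, infinite strings of quantifiers are unnecessary, and the class of quasi-orders is the largest possible. Choice cannot be omitted (Remark~\ref{rem:AD}). Without it we obtain the following.

\begin{theorem}[$\ZF$]\label{th:B}
For every infinite cardinal $\kappa$, every $\kappa$-Souslin quasi-order on $\pre\omega2$ is realized, with $f$ continuous, by an $\LL_{\kappa^+\omega}$-sentence whose models are combinatorial trees.
\end{theorem}

The models of an $\LL_{\kappa^+\omega}$-sentence form a Borel set. So Theorem~\ref{th:B} improves the logic in Theorem~\ref{th:AM}, and it removes both the regularity of $\kappa$ and the extra order relation from the Borel versions.

Call $\emb^\kappa_\CT$ \textbf{complete} if every $\An$ quasi-order on $\pre\kappa2$ is Borel reducible to it. Call it \textbf{invariantly universal} if every such quasi-order is realized by a sentence whose models are combinatorial trees. Recall that $\kappa\to\Erd$ holds exactly when there is an $\omega$-Erd\H os cardinal $\le\kappa$.

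\begin{theorem}[$\AC$]\label{th:C}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $\kappa$ is a strong limit of countable cofinality and $\kappa\not\to\Erd$, then $\emb^\kappa_\CT$ is invariantly universal.
\item If $\kappa\to\Erd$, or $\kappa$ is weakly compact, or $\kappa$ is a singular strong limit of uncountable cofinality, then $\emb^\kappa_\CT$ is not complete.
\item If $\mathrm V=\Ll$, then $\emb^\kappa_\CT$ is invariantly universal in all cases not covered by \textup{(b)}.
\item Both completeness and invariant universality of $\emb^{\omega_1}_\CT$ are independent of $\ZFC+\GCH$.
\end{enumerate}
\end{theorem}

In particular, the instance of $(\star)$ at $\beth_\omega$ is provable and the one at $\beth_{\omega_1}$ is refutable. Part (c) answers the question from \cite{AM} (Corollary~\ref{cor:metric}). Outside $\Ll$ our classification for trees is partial. For instance, it does not treat singular cardinals that are not strong limits and lie below the first $\omega$-Erd\H os cardinal.

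\subsection{How it is proved}
As in \cite{LR,AM,MR,CMMR}, a point $y$ is represented by approximations to witnesses of $x\mathrel Ry$, and composition of witnesses gives the embeddings. We index the approximations by \emph{finite subsets} of $\kappa$, so that cardinal arithmetic plays no role. We also keep all intermediate points of a composition, so that no compactness argument is needed.

Invariant universality is obtained separately, by giving every vertex a name which is definable in $\LL_{\kappa^+\omega}$ but puts no constraint on embeddings. Well-founded trees were already used to rigidify graphs in \cite[Section 10]{AM}. The labels in Section~\ref{sec:compl} come from Vop\v enka--Pultr--Hedrl\'in \cite{VPH} and Shelah \cite{Sh}. Shelah also found the threshold at the first $\omega$-Erd\H os cardinal. The remaining analysis of trees treats an embedding as an iterated matching problem.

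\subsection{Annotated content}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main} turns labelled graphs into graphs, and Section~\ref{sec:compl} turns quasi-orders into labelled graphs. Theorems~\ref{th:A} and~\ref{th:B} are proved in Section~\ref{sec:inv}, and Theorem~\ref{th:C} in Section~\ref{sec:trees}. Section~\ref{sec:appl} contains applications.

\section{Preliminaries and notation}\label{sec:prelim}

We work in $\ZF$ and indicate uses of $\AC$. Throughout, $\kappa$ is an infinite cardinal. An embedding of graphs is an isomorphism onto an induced subgraph, and a homomorphism sends edges to edges. Sets are identified with their characteristic functions.

\subsection{Borel and analytic sets}
Let $J$ be a set of size at most $\kappa$. The spaces $\pre J2$ and $\pre\kappa\kappa$ carry the product topology. A \textbf{Borel code} is an expression built from the conditions $x(j)=1$ by negations and by disjunctions of length at most $\kappa$. A set is \textbf{Borel} if it has a code. A map is \textbf{Borel} if it is given by a family of codes, one for each coordinate of its value. These sets are effective $\kappa+1$-Borel in the sense of \cite[Section 4]{AM}. Replacing quantifiers by conjunctions and disjunctions over $\kappa$ shows that $\Mod^\kappa_\sigma$ is Borel for every $\sigma\in\LL_{\kappa^+\omega}$.

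A subset of $\pre J2$ is $\An$ if it is the projection of a Borel subset of $\pre J2\times\pre\kappa2$. This class is closed under Borel preimages. It contains the embeddability relation and the \textbf{$\kappa$-Souslin} sets, which are the projections of closed subsets of $\pre\omega2\times\pre\omega\kappa$.

\begin{lemma}[$\AC$; folklore]\label{lem:an}
\leavevmode
\begin{enumerate}
\item The $\An$ subsets of $\pre J2$ are the projections of the closed subsets of $\pre J2\times\pre\kappa\kappa$.
\item Some $\An$ subset of $\pre\kappa2$ has a complement which is not $\An$.
\item If $\cof(\kappa)>\omega$, every subset of $\pre J2$ which is $\Sigma_1$-definable with parameters over $H(\kappa^+)$ is $\An$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A code for a subset of $\pre J2\times\pre\kappa2$ is a well-founded tree with at most $\kappa$ nodes. Let $w\in\pre\kappa\kappa$ list a point of $\pre\kappa2$, a truth value for each node, and a chosen child of each disjunction. Require that the root be true, that atomic nodes and negations be evaluated correctly, that a disjunction with a true child be true, and that the chosen child of a true disjunction be true. Any violation is visible on finitely many coordinates, so these conditions define a closed set. By well-foundedness it has the desired projection. Conversely, when functions are identified with their graphs, closed subsets of $\pre J2\times\pre\kappa\kappa$ are Borel, as there are only $\kappa$ basic open sets.

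(b) Let $z\in\pre\kappa2$ code a set of basic open subsets of $\pre\kappa2\times\pre\kappa\kappa$, and let $C_z$ be the complement of their union. By (a), the set $\{z\mid\exists w\,(z,w)\in C_z\}$ is $\An$, and its complement differs from the projection of every $C_z$.

(c) We may take $J=\kappa$ and a definition $\exists z\,\psi(x,z,p)$, with $\psi$ bounded and $p\subseteq\kappa$. By the Mostowski collapse, it holds of $x$ if and only if there are an extensional well-founded relation $E$ on $\kappa$, a map $\pi\colon\kappa\to\kappa$, and $\dot x,\dot p\in\kappa$ such that:
\begin{itemize}
\item the sets of $E$-predecessors of $\pi(\alpha)$, $\dot x$, $\dot p$ are $\pi[\alpha]$, $\pi[x]$, $\pi[p]$, respectively;
\item $(\kappa,E)\models\exists z\,\psi(\dot x,z,\dot p)$.
\end{itemize}
All of this is Borel except for well-foundedness. Since $\cof(\kappa)>\omega$, the relation $E$ is well-founded if and only if there is $r\colon\kappa\times\kappa\to\kappa$ such that $r(\alpha,\beta)<r(\alpha,\gamma)$ whenever $\beta,\gamma<\alpha$ and $\beta\mathrel E\gamma$.
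\end{proof}

\begin{remark}
Assume $\AC$. If $2^{<\kappa}=\kappa$, the bounded topology on $\pre\kappa2$ has the same Borel sets as the product topology. If $\kappa^{<\kappa}=\kappa$, then $\An$ is the class of analytic sets used in \cite{AM,CMMR,FMR}. For other $\kappa$, the definition in \cite[Section 7]{AM} (continuous images of closed subsets of $\pre\kappa\kappa$, in the bounded topology) can be too wide for a completeness theorem. At $\kappa=\beth_\omega$ it includes every subset of $\pre\kappa2$, since $\pre\kappa\kappa$ splits into $2^\kappa$ clopen pieces. There are then $2^{2^\kappa}$ such quasi-orders, but only $2^\kappa$ Borel maps. See \cite{DM} on the appropriate spaces at such cardinals.
\end{remark}

\subsection{Erd\H os cardinals}
The next lemma is essentially due to Silver \cite{Si}.

\begin{lemma}[$\AC$]\label{lem:shift}
The following are equivalent:
\begin{enumerate}
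\item $\kappa\to\Erd$;
\item for every $c\colon\pre{<\omega}\kappa\to2$ there are $\alpha_0<\alpha_1<\dots<\kappa$ such that $c(\alpha_0,\dots,\alpha_n)=c(\alpha_1,\dots,\alpha_{n+1})$ for all $n$;
\item for every structure $N\supseteq\kappa$ in a countable language there are $M\prec N$, an elementary $j\colon M\to M$, and $\alpha\in M\cap\kappa$ with $\alpha<j(\alpha)<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Assume (b), add Skolem functions to $N$, and list all formulas as $\varphi_n(v_0,\dots,v_n)$. Let $c(\alpha_0,\dots,\alpha_n)$ be the truth value of $\varphi_n(\alpha_0,\dots,\alpha_n)$. For the sequence given by (b), the map $\alpha_n\mapsto\alpha_{n+1}$ extends to an elementary self-embedding of its Skolem hull. This proves (c).

Assume (c). Given $F\colon[\kappa]^{<\omega}\to2$, take $N=(H(\kappa^+),\in)$ with constants for $\kappa$ and $F$. Let $\delta_0$ be the least ordinal moved by $j$, and let $\delta_n=j^n(\delta_0)$. Let $b\subseteq\{\delta_n\mid n<\omega\}$ be finite. Then $F(a\cup b)=F(a\cup j(b))$ for every finite $a\subseteq\delta_0$ in $M$, hence for every finite $a\subseteq\delta_0$. Applying $j^m$ gives the same equation for finite $a\subseteq\delta_m$ and $b\subseteq\{\delta_n\mid n\ge m\}$. Every set of $k$ of the $\delta_n$ arises from $\{\delta_0,\dots,\delta_{k-1}\}$ by repeatedly shifting final segments. So $\{\delta_n\mid n<\omega\}$ is homogeneous for $F$.
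\end{proof}

\section{The main construction}\label{sec:main}

\subsection{Labelled graphs}
A \textbf{labelled graph} is a connected graph $\Gamma$ together with a function $\ell$ on its vertices. Homomorphisms of labelled graphs are required to preserve $\ell$.

\begin{definition}
For sets $P,Q$ of vertices of $\Gamma$, put $P\le_\Gamma Q$ if there is an injective homomorphism $e\colon\Gamma\to\Gamma$ with $e[P]\subseteq Q$.
\end{definition}

\subsection{The graphs $G(P,Z)$}\label{sub:G}
Fix a labelled graph $\Gamma$ with vertex set $V\subseteq\kappa$ and labels in $\omega$. To \emph{subdivide} an edge is to insert one new vertex in it. For $v\in V$, let $W_v$ be the tree of strictly decreasing finite sequences from $\kappa$ which do not start with $v$. Each sequence is adjacent to its one-term extensions, and then all edges are subdivided.

Given $P,Z\subseteq V$, the graph $G(P,Z)$ is obtained by subdividing all edges of $\Gamma$ and attaching to each $v\in V$:
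\begin{itemize}
\item a copy of $W_v$, with the empty sequence identified with $v$;
\item a path $v,a_1,\dots,a_{\ell(v)},b_v$, called the \textbf{spine} of $v$, with one leaf at each $a_k$ and three pendant paths of lengths $2,3,4$ at $b_v$;
\item a leaf $p_v$ adjacent to $b_v$, if $v\in P$;
\item a leaf $z_v$ adjacent to $v$, if $v\in Z$.
\end{itemize}
The tree consisting of $v$ and everything attached to it is the \textbf{block} of $v$. The graph $G(P,Z)$ is connected, it is canonically well-orderable of size $\kappa$, and it is a combinatorial tree if $\Gamma$ is.

\begin{proposition}\label{prop:G}
$G(P,Z)\emb G(Q,Z')$ if and only if $P\le_\Gamma Q$. Moreover, every embedding restricts on $V$ to a witness of $P\le_\Gamma Q$.
\end{proposition}

\begin{proof}
On the spine of $v$, the vertex $v$ has infinite degree and each $a_k$ has degree $3$. The vertex $b_v$ has degree $5$ if $v\in P$, and $4$ otherwise. The edges of the spines are the only edges both of whose ends have degree at least $3$.

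An embedding $e$ does not decrease degrees. It therefore maps the spine of $v$ into the spine of some $v'$, with $e(v)=v'$ and $e(b_v)=b_{v'}$. Hence $\ell(v)=\ell(v')$, and $v\in P$ implies $v'\in Q$. Two elements of $V$ are adjacent in $\Gamma$ exactly when they have a common neighbour in $G(P,Z)$. So $e\res V$ witnesses $P\le_\Gamma Q$.

Conversely, let $e$ witness $P\le_\Gamma Q$, and extend it to the vertices subdividing the edges of $\Gamma$. Fix $v$ and let $v'=e(v)$. Map the spine of $v$, with its appendages and with $p_v$ if present, to the corresponding vertices at $v'$. Map $W_v$ into $W_{v'}$ by applying $\beta\mapsto v'+2+\beta$ to the entries of each sequence. If $z_v$ is present, send it to the vertex between $v'$ and $\langle v'+1\rangle$, which is still unused.

The resulting map is an injective homomorphism. Its range meets each block in a subtree or not at all. If it contains the vertex subdividing an edge of $\Gamma$, it contains the images of both edges at that vertex. So the map is an embedding.
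\end{proof}

\section{Completeness}\label{sec:compl}

\subsection{Presentations of quasi-orders}
Let $I$ be either $\omega$ or $[\kappa]^{<\omega}$. In both cases $I$ is a directed family of finite sets under inclusion.

\begin{definition}
A \textbf{presentation over $I$} of a relation $R$ on $\pre\lambda2$ consists of:
\begin{itemize}
\item sets $a_i\subseteq\lambda$, for $i\in I$, which increase with $i$ and have union $\lambda$;
\item an inverse system $(T_i)_{i\in I}$, whose disjoint union has size at most $\kappa$, where $T_i$ is a set of triples $(u,v,w)$ with $u,v\in\pre{a_i}2$, and the bonding maps act on $u$ and $v$ by restriction.
\end{itemize}
We require that $x\mathrel Ry$ if and only if the inverse limit contains an element of the form $(x\res a_i,y\res a_i,w_i)_{i\in I}$. Such an element is a \textbf{thread from $x$ to $y$}.
\end{definition}

\begin{lemma}\label{lem:pres}
\leavevmode
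\begin{enumerate}
\item A $\kappa$-Souslin relation on $\pre\omega2$ has a presentation over $\omega$ with $a_n=n$.
\item \textup{($\AC$)} A $\An$ relation on $\pre\lambda2$, where $\lambda\le\kappa$, has a presentation over $[\kappa]^{<\omega}$ with all $a_i$ finite.
\item \textup{($\AC$)} If $\kappa$ is a strong limit of countable cofinality, a $\An$ relation on $\pre\kappa2$ has a presentation over $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the levels of a tree on $2\times2\times\kappa$ projecting to the relation. For (b) and (c), write the relation as the projection of a closed set $C$ of triples $(x,y,w)$ with $w\in\pre\kappa\kappa$.

For (b), let $a_i=i\cap\lambda$ and $T_i=\{(x\res a_i,y\res a_i,w\res i)\mid(x,y,w)\in C\}$. The union of a thread is a triple in the closure of $C$, hence in $C$.

For (c), fix cardinals $\kappa_0<\kappa_1<\cdots$ cofinal in $\kappa$, and let $a_n=\kappa_n$. For $\beta<\kappa$ put $[\beta]_n=\beta$ if $\beta<\kappa_n$. Otherwise let $[\beta]_n$ be a symbol $*_m$, where $m$ is least with $\beta<\kappa_m$. Put $w^n=\langle[w(\alpha)]_n\mid\alpha<\kappa_n\rangle$, and note that $w^{n+1}$ determines $w^n$. The sets
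\[
T_n=\{(x\res\kappa_n,y\res\kappa_n,w^n)\mid(x,y,w)\in C\}
\]
have size at most $\kappa$. Along a thread, an entry $*_m$ becomes an ordinal at stage $m$, and an ordinal entry never changes. So a thread converges to a triple in the closure of $C$, hence in $C$.
\end{proof}

\subsection{The graph of paths}

\begin{proposition}\label{prop:paths}
Let $R$ be a quasi-order on $\pre\lambda2$ with a presentation over $I$. There are an infinite labelled graph $\Gamma$ of size at most $\kappa$ and a Borel map $y\mapsto P_y$ such that
\[
x\mathrel Ry\Leftrightarrow P_x\le_\Gamma P_y.
\]
If $I=\omega$, then $\Gamma$ is a tree. If all $a_i$ are finite, then $y\mapsto P_y$ is continuous. If both conditions hold, then only countably many labels are used.
\end{proposition}

\begin{proof}
The vertices of $\Gamma$ are a root $r$ and all pairs $(i,p)$, where $i\in I$ and $p$ is a nonempty finite sequence from $T_i$. For $i'\subseteq i$, write $p\res i'$ for the result of applying the bonding map to each term of $p$. Join $r$ to every $(\emptyset,p)$. Join $(i,p)$ to $(i',p\res i')$ whenever $i'\in I$ is obtained by removing one element from $i$. This graph is connected, and it is a tree if $I=\omega$.

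Give $r$ a label of its own. If $p=\langle(u_k,v_k,w_k)\mid k\le n\rangle$, give $(i,p)$ the label $(i,u_0)$, and put
\[
(i,p)\in P_y\quad\Leftrightarrow\quad v_k=u_{k+1}\text{ for all }k<n,\text{ and }v_n=y\res a_i.
\]
This condition depends only on $y\res a_i$. The claims about Borelness, continuity and labels follow.

Suppose $x\mathrel Ry$, and let $(d_i)_{i\in I}$ be a thread from $x$ to $y$. Define $e(r)=r$ and $e(i,p)=(i,p^\frown\langle d_i\rangle)$. This is an injective homomorphism with $e[P_x]\subseteq P_y$.

Conversely, let $e$ witness $P_x\le_\Gamma P_y$. By reflexivity there is a thread $(d_i)_{i\in I}$ from $x$ to $x$, and each $(i,\langle d_i\rangle)$ belongs to $P_x$. Since labels are preserved,
\[
e(i,\langle d_i\rangle)=(i,p^i)\in P_y
\]
for some $p^i$ whose first term begins with $x\res a_i$. Since edges are preserved, $p^{i'}=p^i\res i'$ when $i'\subseteq i$ differ by one element, and hence whenever $i'\subseteq i$.

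So all the $p^i$ have the same length $n+1$. For each $k\le n$ their $k$th terms form a thread, say from $x_k$ to $y_k$, and thus $x_k\mathrel Ry_k$. We have $x_0=x$. Membership in $P_y$ gives $y_k=x_{k+1}$ for $k<n$, and $y_n=y$. By transitivity, $x\mathrel Ry$.
\end{proof}

\subsection{Reducing the number of labels}
Part (a) of the next lemma is the construction of \cite{VPH}, and part (b) is due to Shelah \cite{Sh}. We include the short proofs.

\begin{lemma}[$\AC$]\label{lem:K}
\leavevmode
\begin{enumerate}
\item There are labelled graphs $K_\alpha$ of size $\kappa$ with labels in $\omega$, and vertices $k_\alpha\in K_\alpha$, for $\alpha<\kappa$, such that for $\alpha\ne\beta$ no homomorphism $K_\alpha\to K_\beta$ sends $k_\alpha$ to $k_\beta$.
\item If $\kappa\not\to\Erd$, the $K_\alpha$ can be taken to be trees.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $\delta\le\kappa$ of cofinality $\omega$, fix an increasing cofinal sequence $(\delta_n)_{n<\omega}$. Let $E_0$ be the order of $\kappa+1$, and let $E_{n+1}$ be the set of all pairs $(\delta,\delta_n)$. Give the elements of $\kappa+1$ the label $0$. For each $(\beta,\gamma)\in E_n$, add a path from $\beta$ to $\gamma$ with two new inner vertices, labelled $2n+1$ and $2n+2$ in this order. Call the result $K$.

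An endomorphism of $K$ induces a map $j\colon\kappa+1\to\kappa+1$ preserving all $E_n$. In particular $j$ is strictly increasing. Suppose $j(\beta)>\beta$, and let $\delta=\sup_kj^k(\beta)$. Then $j[\delta]\subseteq\delta$, and $j$ moves every ordinal in $[\beta,\delta)$. Since $j(\delta)_n=j(\delta_n)<\delta$ for all $n$, we get $j(\delta)=\delta$. Hence $j(\delta_n)=\delta_n$ for all $n$, a contradiction. So $j$ is the identity, and we may take $K_\alpha=K$ and $k_\alpha=\alpha$.

(b) Let $c$ witness the failure of Lemma~\ref{lem:shift}(b). Let $K_\alpha$ be the tree of sequences $\langle\alpha_0,\dots,\alpha_n\rangle$ from $\kappa$ with $\alpha_0=\alpha$, and let $k_\alpha=\langle\alpha\rangle$. The label of such a sequence records $n$, the value $c(\alpha_0,\dots,\alpha_n)$, and, if $n>0$, which of $<,=,>$ holds between $\alpha_{n-1}$ and $\alpha_n$.

Suppose $e\colon K_\alpha\to K_\beta$ is a homomorphism with $\alpha\ne\beta$. Starting from $\alpha_0=\alpha$ and $\alpha_1=\beta$, we can recursively define $\alpha_{n+1}$ by
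\[
e\langle\alpha_0,\dots,\alpha_n\rangle=\langle\alpha_1,\dots,\alpha_{n+1}\rangle.
\]
Preservation of labels makes this sequence strictly monotone, hence increasing. It also gives $c(\alpha_0,\dots,\alpha_n)=c(\alpha_1,\dots,\alpha_{n+1})$ for all $n$, contrary to the choice of $c$.
\end{proof}

\begin{lemma}[$\AC$]\label{lem:labels}
Let $\Gamma$ be a labelled graph of size at most $\kappa$. There is a labelled graph $\Gamma'$ of size $\kappa$, with labels in $\omega$, which extends $\Gamma$ as a graph and is such that $\le_{\Gamma'}$ and $\le_\Gamma$ agree on subsets of $\Gamma$. If $\Gamma$ is a tree and $\kappa\not\to\Erd$, then $\Gamma'$ can be taken to be a tree.
\end{lemma}

\begin{proof}
We may assume that $\ell$ has values in $\kappa$ and that no $K_\alpha$ uses the label $0$. For each vertex $v$ of $\Gamma$, add a new copy of $K_{\ell(v)}$ and join its vertex $k_{\ell(v)}$ to $v$. Then relabel all vertices of $\Gamma$ by $0$.

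An injective endomorphism of $\Gamma$ extends to $\Gamma'$ by identifying the corresponding copies. Conversely, an endomorphism $e$ of $\Gamma'$ maps $\Gamma$ into itself. It maps the copy at $v$ into the copy at $e(v)$ and respects the distinguished vertices. By Lemma~\ref{lem:K}, $\ell(e(v))=\ell(v)$.
\end{proof}

\section{Invariant universality}\label{sec:inv}

\subsection{Naming the vertices}
Let $\Gamma$ and $V$ be as in Section~\ref{sub:G}, and put $G^*=G(V,V)$. Each $G(P,Z)$ is obtained from $G^*$ by deleting some of the leaves $p_v$ and $z_v$.

\begin{lemma}\label{lem:names}
There are $\LL_{\kappa^+\omega}$-formulas $\nu_a$, for $a\in G^*$, such that in every $G(P,Z)$ the formula $\nu_a$ defines $\{a\}$ if $a\in G(P,Z)$, and $\emptyset$ otherwise.
\end{lemma}

\begin{proof}
For adjacent vertices $u,u'$ of a graph, define recursively: $\rk(u,u')\ge\gamma$ if for every $\gamma'<\gamma$ the vertex $u'$ has a neighbour $u''\ne u$ with $\rk(u',u'')\ge\gamma'$. For $\gamma<\kappa$, both $\rk(u,u')\ge\gamma$ and $\rk(u,u')=\gamma$ are expressible in $\LL_{\kappa^+\omega}$.

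Direct the edges of $W_v$ away from $v$. By induction on $\beta$, an edge entering a sequence with last entry $\beta$ has rank $2\cdot\beta$, and the edge preceding it has rank $2\cdot\beta+1$. Consequently, an edge from $v$ to a vertex subdividing an edge of $\Gamma$ has rank at least $\kappa$.

The set $V$ consists of the vertices of degree at least $6$ which have a neighbour of degree at least $3$. Among them, $v$ is the only one with no neighbour $u$ of degree $2$ such that the edge to $u$ has rank $2\cdot v+1$. This defines $v$. The other vertices are defined from the elements of $V$ as follows.
\begin{itemize}
\item The vertex subdividing $\{v,v'\}$ is the common neighbour of $v$ and $v'$.
\item A vertex of $W_v$ is reached from $v$ by a unique non-backtracking walk with prescribed ranks whose first step goes to a vertex of degree $2$.
\item The spine of $v$ is traced from $v$ through vertices of degree at least $3$.
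\item The pendant paths at $b_v$ start with the neighbours of degree $2$, entered by edges of ranks $1,2,3$.
\item Each remaining vertex, including $p_v$ and $z_v$ when present, is the unique neighbour of degree $1$ of a vertex on a spine.
\end{itemize}
None of these descriptions depends on $P$ or $Z$.
\end{proof}

\subsection{The sentence}

\begin{proposition}\label{prop:real}
Suppose $\lambda\subseteq V$. Let $x\mapsto P_x$ be a Borel map from $\pre\lambda2$ to $\pre V2$, and put $x\mathrel Ry\Leftrightarrow P_x\le_\Gamma P_y$. Then $R$ is realized by a sentence whose models are exactly the isomorphic copies of the graphs $G(P_x,x)$. If $x\mapsto P_x$ is continuous, then $f$ can be taken to be continuous.
\end{proposition}

\begin{proof}
Let $\pi_v$ and $\zeta_v$ be the sentences $\exists u\,\nu_{p_v}(u)$ and $\exists u\,\nu_{z_v}(u)$. Let $\theta_v$ be obtained from the Borel code of $\{x\mid v\in P_x\}$ by substituting $\zeta_\alpha$ for each condition $x(\alpha)=1$. Let $\sigma$ be the conjunction of the following $\LL_{\kappa^+\omega}$-statements:
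\begin{enumerate}
\item every element satisfies exactly one $\nu_a$;
\item each $\nu_a$ is satisfied by at most one element, and by exactly one unless $a$ is of the form $p_v$ or $z_v$;
\item elements satisfying $\nu_a$ and $\nu_{a'}$ are adjacent if and only if $a$ and $a'$ are adjacent in $G^*$;
\item $\pi_v\Leftrightarrow\theta_v$ for all $v\in V$, and $\neg\zeta_v$ for all $v\in V\setminus\lambda$.
\end{enumerate}
By Lemma~\ref{lem:names}, every $G(P_x,x)$ satisfies $\sigma$. Conversely, suppose $X\models\sigma$, and put $h(X)=\{\alpha<\lambda\mid X\models\zeta_\alpha\}$. Sending each element of $X$ to the unique $a$ whose formula it satisfies is an isomorphism onto $G(P_{h(X)},h(X))$. The map $h$ is Borel and invariant under isomorphism, and it takes the value $x$ on copies of $G(P_x,x)$.

To define $f$, identify the vertex set of $G^*$ with $\kappa$. The block of $v$ in $G(P,Z)$ and its block in $G^*$ both have order type $\kappa$, so there is a unique increasing bijection between them. These bijections, together with the identity outside the blocks, carry $G(P,Z)$ to a graph on $\kappa$. In this graph the adjacency of two given ordinals depends on at most two bits of $P$ and two bits of $Z$.

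Let $f(x)$ be this copy of $G(P_x,x)$. Then $f$ is Borel, and it is continuous if $x\mapsto P_x$ is. It reduces $R$ to $\emb$ by Proposition~\ref{prop:G}.
\end{proof}

\subsection{Proofs of the first two theorems}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Clearly (c) implies (b). Also (b) implies (a), since embeddability is $\An$. Assume (a). Lemma~\ref{lem:pres}(b) and Proposition~\ref{prop:paths} give a continuous reduction of $R$ to some $\le_\Gamma$. By Lemma~\ref{lem:labels} we may assume that $\Gamma$ has vertex set $\kappa$ and labels in $\omega$. Now apply Proposition~\ref{prop:real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Lemma~\ref{lem:pres}(a) and Proposition~\ref{prop:paths} give a continuous reduction to $\le_\Gamma$, where $\Gamma$ is a tree with labels in $\omega$. Identify its vertex set with an infinite cardinal $\le\kappa$, and apply Proposition~\ref{prop:real}. None of these steps uses choice.
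\end{proof}

\begin{remark}\label{rem:AD}
Under $\AD$, equality on $\pre{\omega_1}2$ is not reducible to embeddability between graphs on $\omega_1$. Indeed, let $\vec G=\langle G_\alpha\mid\alpha<\omega_1\rangle$ be a sequence of such graphs. By Solovay's theorems, $\vec G\in\Ll[a]$ for some real $a$, and $a^\#$ exists \cite[\S28]{Ka}. Shift an $\omega$-block of countable Silver indiscernibles, starting at some $\alpha$ above the countable ones that define $\vec G$. This gives an elementary $j\colon\Ll[a]\to\Ll[a]$ which fixes $\omega_1$ and $\vec G$ and moves $\alpha$. Then $j\res\omega_1$ embeds $G_\alpha$ into $G_{j(\alpha)}$.
\end{remark}

\section{Combinatorial trees}\label{sec:trees}

In this section we assume $\AC$.

\subsection{Stationary sets}
Let $\kappa$ be regular and uncountable. For $S,\eta,\xi\subseteq\kappa$, write $\eta\subseteq^S\xi$ if $(\eta\setminus\xi)\cap S$ is nonstationary. Call $S$ \textbf{nonreflecting} if $S\cap\delta$ is nonstationary in $\delta$ for every $\delta<\kappa$ of uncountable cofinality. The next proof uses the classical link between transversals and Fodor's lemma.

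\begin{proposition}\label{prop:NS}
If $S\subseteq\kappa$ is a nonreflecting set of limit ordinals, then $\subseteq^S$ is continuously reducible to $\le_\Gamma$ for some labelled tree $\Gamma$ of size $\kappa$.
\end{proposition}

\begin{proof}
The root of $\Gamma$ has a label of its own. Its children are $q_\alpha$, for $\alpha\in S$, and $t_{\beta,n}$, for $\beta<\kappa$ and $n<\omega$. They all share a second label. The vertex $q_\alpha$ has one child, labelled $\alpha$. The vertex $t_{\beta,n}$ has one child labelled $\alpha$ for each $\alpha\in(\beta,\kappa)$. Let $P_\eta$ consist of all the $t_{\beta,n}$ and of the $q_\alpha$ with $\alpha\in\eta\cap S$. Given $\eta$ and $\xi$, put $N=(\eta\setminus\xi)\cap S$.

Suppose $e$ witnesses $P_\eta\le_\Gamma P_\xi$. For $\alpha\in N$, the vertex $e(q_\alpha)$ lies in $P_\xi$ and has a child labelled $\alpha$. So it is some $t_{\beta,n}$ with $\beta<\alpha$. This gives a countable-to-one regressive function on $N$, and $N$ is nonstationary by Fodor's lemma.

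Conversely, suppose $N$ is nonstationary. Then every limit ordinal $\gamma\le\kappa$ has a club disjoint from $N$; if $\cof(\gamma)=\omega$, use successor ordinals. We claim that for all $\beta<\gamma\le\kappa$ there is a countable-to-one regressive map $N\cap(\beta,\gamma)\to[\beta,\gamma)$.

The proof is by induction on $\gamma$. At a successor step, send the new point, if there is one, to $\beta$. At a limit step, take a continuous increasing sequence $(\gamma_\nu)$ cofinal in $\gamma$, with $\gamma_0=\beta$ and all other terms outside $N$. The maps for the intervals $(\gamma_\nu,\gamma_{\nu+1})$ have disjoint ranges, and their union is as required.

So there is a countable-to-one regressive map $g$ on $N$. Send $t_{\beta,n}$ to $t_{\beta,2n}$. Send the $q_\alpha$ with $\alpha\in N$ to distinct vertices of the form $t_{g(\alpha),2n+1}$. Fix the root and the other $q_\alpha$, and extend the map to the leaves according to their labels. This witnesses $P_\eta\le_\Gamma P_\xi$.
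\end{proof}

\subsection{Above an Erd\H os cardinal}
The following is a form of Shelah's theorem on trees \cite{Sh}. We give a direct proof.

\begin{proposition}\label{prop:erdos}
If $\kappa\to\Erd$ and $\langle T_\alpha\mid\alpha<\kappa\rangle$ are rooted trees, then $T_\alpha$ embeds into $T_\beta$, root to root, for some $\alpha<\beta$.
\end{proposition}

\begin{proof}
Take the trees disjoint and well-order their union by $<$. Put $s\preceq_\rho t$ if for every $\rho'<\rho$ there is a $<$-increasing map $g$ from the children of $s$ to the children of $t$ such that $s'\preceq_{\rho'}g(s')$ for all $s'$. These relations decrease with $\rho$, so they stabilize at some $\rho^*$. If $s\preceq_{\rho^*}t$, then the cone above $s$ embeds into the cone above $t$, by recursion on levels.

Apply Lemma~\ref{lem:shift}(c) to a large $H(\chi)$, with constants for the sequence of trees, for $<$, and for $\langle\preceq_\rho\mid\rho\le\rho^*\rangle$. This gives $M$, $j$ and $\alpha$. We show by induction on $\rho\in M\cap(\rho^*+1)$ that $s\preceq_\rho j(s)$ for every vertex $s\in M$. Taking $\rho=\rho^*$ and $s$ the root of $T_\alpha$ then finishes the proof.

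If the claim fails for $\rho$ and $s$, then by elementarity the failure is witnessed by some $\rho'\in M\cap\rho$. Define $g$ greedily, for as long as possible: $g(s')$ is the least child $t'$ of $j(s)$ which is above all earlier values and satisfies $s'\preceq_{\rho'}t'$. Then $g\in M$.

By induction on the children $s'\in M$ of $s$, the value $g(s')$ is defined and at most $j(s')$. Indeed, for every earlier child $s''\in M$ the value $g(s'')$ is defined and $g(s'')\le j(s'')<j(s')$. By elementarity, $g(s'')$ is defined and below $j(s')$ for \emph{every} earlier child $s''$. Since $s'\preceq_{\rho'}j(s')$, the vertex $j(s')$ is a candidate for $g(s')$.

By elementarity once more, $g$ is total. This contradicts the choice of $\rho'$.
\end{proof}

\subsection{Matchings}
A \textbf{society} is a triple $\Pi=(A,B,K)$ with $A,B$ disjoint and $K\subseteq A\times B$. A \textbf{matching} is an injection $A\to B$ contained in $K$. The society is \textbf{critical} if it has a matching and all its matchings are onto. A subsociety $\Pi'$ is induced by sets $A'\subseteq A$ and $B'\subseteq B$, and it is \textbf{saturated} if $K[A']\subseteq B'$. The subsociety induced by the complementary sets is $\Pi/\Pi'$.

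Define \textbf{$\mu$-obstructions} by recursion on $\mu$.
\begin{itemize}
\item For $0<\mu\le\omega$, the society $\Pi$ is a $\mu$-obstruction if it becomes critical after some $\mu$ elements of $A$ are removed.
\item For $\mu$ regular and uncountable, $\Pi$ is a $\mu$-obstruction if it is the union of a continuous increasing chain $(\Pi_\alpha)_{\alpha<\mu}$ of saturated subsocieties, with $\Pi_0$ empty, having the following property. There is a stationary $S\subseteq\mu$ such that $\Pi_{\alpha+1}/\Pi_\alpha$ is a $\mu_\alpha$-obstruction, for some $\mu_\alpha<\mu$, when $\alpha\in S$, and consists of a single element of $B$ when $\alpha\notin S$.
\end{itemize}

\begin{theorem}[Aharoni--Nash-Williams--Shelah \cite{ANS}]\label{th:ANS}
A society has no matching if and only if some saturated subsociety is a $\mu$-obstruction for some $\mu$.
\end{theorem}

Below, $\Sigma_1$ means $\Sigma_1$-definable with parameters over $H(\kappa^+)$. Such properties are closed under bounded quantification.

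\begin{proposition}\label{prop:coan}
Suppose $2^{<\kappa}=\kappa$ and $\cof(\kappa)>\omega$. Suppose also that $\kappa$ is singular, or $\kappa$ is weakly compact, or $\kappa$ is regular and the set of its stationary subsets is $\Sigma_1$. Then non-embeddability between combinatorial trees on $\kappa$ is $\An$, and $\emb^\kappa_\CT$ is not complete.
\end{proposition}

\begin{proof}
\emph{Step 1: criticality is $\Sigma_1$.} Let $m$ be a matching onto $B$. There is a matching that is not onto if and only if there are distinct $a_0,a_1,\ldots\in A$ with $(a_n,m(a_{n+1}))\in K$ for all $n$. Indeed, shifting along such a sequence gives a matching that misses $m(a_0)$. Conversely, if a matching $m'$ misses $m(a_0)$, put $a_{n+1}=m^{-1}(m'(a_n))$. So criticality is witnessed by $m$ and a rank function on the tree of finite sequences of this kind.

\emph{Step 2: having no matching is $\Sigma_1$.} A society in $H(\kappa^+)$ contains only $\mu$-obstructions with $\mu\le\kappa$, as the quotients in a chain are nonempty and disjoint. Unwinding the recursive definition, an obstruction is witnessed by a well-founded tree of at most $\kappa$ smaller obstructions. Each comes with its chain, its set $S$ and its sequence $(\mu_\alpha)$, or with its removed set and a witness to criticality. This object belongs to $H(\kappa^+)$. Checking it requires only bounded quantifiers, apart from statements of the form ``$\mu$ is regular and uncountable and $S$ is stationary in $\mu$''.

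Since $2^{<\kappa}=\kappa$, the set of all such pairs $(\mu,S)$ with $\mu<\kappa$ belongs to $H(\kappa^+)$, and we use it as a parameter. Consider now $\mu=\kappa$. This case does not occur if $\kappa$ is singular, and it is covered by the hypothesis if stationarity in $\kappa$ is $\Sigma_1$. If $\kappa$ is weakly compact, then $\Pi^1_1$-indescribability gives a regular uncountable $\nu<\kappa$ such that $S\cap\nu$ is stationary in $\nu$ and $\mu_\alpha<\nu$ for $\alpha\in S\cap\nu$. Then $\Pi_\nu$ is a saturated $\nu$-obstruction, so $\kappa$-obstructions are not needed. Step 2 now follows from Theorem~\ref{th:ANS}.

\emph{Step 3: non-embeddability is $\Sigma_1$.} Let $(T,r)$ and $(T',r')$ be rooted trees on $\kappa$. We claim that there is no root-preserving embedding if and only if there are $D\subseteq T\times T'$ containing $(r,r')$ and $\rho\colon D\to\kappa^+$ with the following property:
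\begin{quote}
for each $(s,t)\in D$, every injection $g$ from the children of $s$ to the children of $t$ has a pair $(s',g(s'))\in D$ with $\rho(s',g(s'))<\rho(s,t)$.
\end{quote}
Given $D$ and $\rho$, an embedding $e$ is impossible: consider a pair $(s,e(s))\in D$ of least value. For the converse, build $D$ in stages. At each stage add all new pairs $(s,t)$ for which no injection between the children avoids the pairs already added, and let $\rho$ record the stage. The process stops before $\kappa^+$. If $(r,r')$ is never added, an embedding avoiding $D$ can be built level by level.

The displayed property says that certain societies have no matching, so it is $\Sigma_1$ by Step 2. For unrooted trees, fix $r$ and quantify over all $r'<\kappa$. By Lemma~\ref{lem:an}(c), non-embeddability is $\An$.

\emph{Step 4.} Let $A$ be as in Lemma~\ref{lem:an}(b), and fix $x_0\in A$. The equivalence relation ``$x=y$ or $x,y\in A$'' is $\An$. If a Borel map $f$ reduced it to $\emb^\kappa_\CT$, then the complement of $A$, which is $\{x\mid f(x)\not\emb f(x_0)\}$, would be $\An$. This is a contradiction.
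\end{proof}

\subsection{The classification}
We use three further results.
\begin{itemize}
\item (Jensen \cite{Je}.) In $\Ll$, every regular uncountable cardinal that is not weakly compact has a nonreflecting stationary subset consisting of ordinals of cofinality $\omega$.
\item (Fernandes--Moreno--Rinot \cite[Section 2 and Theorem C]{FMR}; see \cite{HKM} for an earlier form.) In $\Ll$, if $\kappa$ is regular and uncountable and $S\subseteq\kappa$ is stationary, then every analytic quasi-order on $\pre\kappa\kappa$ is reducible to $\subseteq^S$ by a map that is continuous in the bounded topology.
\item (Friedman--Wu--Zdomskyy \cite{FWZ}.) For every successor cardinal $\kappa$ of $\Ll$, there is a forcing extension of $\Ll$, preserving cardinals and $\GCH$, in which the nonstationary ideal on $\kappa$ is $\Delta_1$-definable over $H(\kappa^+)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:C}]
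(a) Lemma~\ref{lem:pres}(c) and Proposition~\ref{prop:paths} give a Borel reduction to $\le_\Gamma$ for a labelled tree $\Gamma$. Apply Lemma~\ref{lem:labels} and Proposition~\ref{prop:real}.

(b) If $\kappa\to\Erd$, then by Proposition~\ref{prop:erdos} equality on $\pre\kappa2$ is not reducible to $\emb^\kappa_\CT$ by any map. The other two cases are covered by Proposition~\ref{prop:coan}.

(c) In $\Ll$ every singular cardinal is a strong limit. By (a), we may therefore assume that $\kappa$ is regular, uncountable and not weakly compact, and that $\kappa\not\to\Erd$. Let $S$ be given by Jensen's theorem. A $\An$ quasi-order on $\pre\kappa2$, extended by equality to $\pre\kappa\kappa$, is reducible to $\subseteq^S$ by \cite{FMR}. The restriction of this reduction to $\pre\kappa2$ is Borel, because $\kappa^{<\kappa}=\kappa$. Compose it with the map of Proposition~\ref{prop:NS}, and apply Lemma~\ref{lem:labels} and Proposition~\ref{prop:real}.

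(d) In $\Ll$ both properties hold by (c), since $\omega$-Erd\H os cardinals are inaccessible. In the model of \cite{FWZ} for $\kappa=\omega_1$, both fail by Proposition~\ref{prop:coan}.
\end{proof}

\section{Some applications}\label{sec:appl}

\subsection{Projective quasi-orders}

\begin{corollary}[$\AC$]
Every $\boldsymbol\Sigma^1_3$ quasi-order on $\pre\omega2$ is realized by an $\LL_{\omega_2\omega}$-sentence whose models are graphs of size $\aleph_1$.
\end{corollary}

\begin{proof}
A $\boldsymbol\Sigma^1_3$ statement asserts that, for some real, the corresponding section of a Shoenfield tree on $\omega_1$ has a rank function. This is $\Sigma_1$ over $H(\omega_2)$. Apply Lemma~\ref{lem:an}(c) and Theorem~\ref{th:A}.
\end{proof}

The corresponding result in \cite[Section 15.2]{AM} produces combinatorial trees, but they have size $\aleph_2$ and sharps for all reals are assumed. Under $\AD+\mathsf{DC}$, Borel invariant universality for $\boldsymbol\Sigma^1_n$ quasi-orders is proved there only for even $n$, since the associated Souslin cardinal is singular for odd $n$. Theorem~\ref{th:B} gives it for every $n\ge1$.

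\subsection{Metric and Banach spaces}

\begin{corollary}[$\AC$]\label{cor:metric}
\leavevmode
\begin{enumerate}
\item For every infinite $\kappa$, each $\An$ quasi-order on $\pre\kappa2$ is Borel reducible to isometric embeddability between discrete metric spaces of size $\kappa$, and to linear isometric embeddability between Banach spaces of density $\kappa$.
\item In cases \textup{(a)} and \textup{(c)} of Theorem~\ref{th:C}, each such quasi-order is also Borel reducible to embeddability between rooted combinatorial trees on $\kappa$, and to isometric embeddability between complete ultrametric spaces of density $\kappa$. In particular, this holds for $\kappa=\omega_1$ in $\Ll$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Sections 16.3 and 16.4]{AM}, embeddability between graphs on $\kappa$ is continuously reducible to the two relations in (a). By the same sections, embeddability between rooted combinatorial trees on $\kappa$ is continuously reducible to the ultrametric relation in (b). So (a) follows from Theorem~\ref{th:A}.

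For (b), the root of $\Gamma$ in Propositions~\ref{prop:paths} and~\ref{prop:NS} has a label of its own. By Proposition~\ref{prop:G} and the proof of Lemma~\ref{lem:labels}, every embedding between the resulting trees preserves this vertex. It can therefore be declared their root.
\end{proof}

\end{document}
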